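\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={[},close={]}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}

\begin{document}
\title{Improved virial inequalities and large time asymptotics\\ for the Keller-Segel equation with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Keller-Segel equation with porous medium diffusion in dimension $d\ge3$, without any symmetry assumption. Optimizing dilations separately on each chord of each level set, we obtain improved virial inequalities whose remainder terms are second moments. For the critical exponent $m=2-2/d$ and every subcritical mass, they yield an entropy -- entropy production inequality with an explicit constant. As a consequence, all solutions converge to the self-similar solution at an explicit algebraic rate. In the diffusion dominated range, the same inequalities prevent the mass from splitting: if $d=3$ and $m\ge3/2$, or if $d=4$ and $m\ge2$, all solutions converge to the stationary state up to translations.
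\end{abstract}

\section{Introduction}\label{Sec:Intro}

Many papers deal with the \emph{Keller-Segel equation with nonlinear diffusion}
\begin{equation}\label{KS}
\frac{\partial u}{\partial t}=\Delta u^m-\nabla\cdot(u\,\nabla c_u)\,,\quad c_u:=(-\Delta)^{-1}u\,,\quad x\in\R^d\,,\quad d\ge3\,,
\end{equation}
but what is known about its large time behavior mostly concerns radial solutions. Diffusion and attraction scale in the same way if $m=2-2/d$. For this exponent, \cite{BCL} identified a critical mass $M_c$ and constructed a self-similar solution of any mass $M<M_c$. \cite{Yao} proved that it attracts radial solutions at an algebraic rate. Without symmetry, rates were obtained for small masses: see \cite{Bed} and \cite{Yao}. Here we get a rate for \emph{every $M<M_c$, in every dimension $d\ge3$ and without symmetry} (Theorem~\ref{Thm:Critical}). It follows from a global entropy -- entropy production inequality for bounded densities, with an explicit constant (Theorem~\ref{Thm:EEP}).

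The method also applies to the \emph{diffusion dominated range} $m>2-2/d$. There, \cite{KY} proved that radial solutions converge to a stationary state. \cite{CHVY} showed that all stationary states are radial, and deduced the convergence of general solutions in dimension two. In higher dimensions, it is an open problem to exclude that a solution splits into pieces which drift apart: see the survey of \cite{CCY}. Partial answers for weak attraction forces are due to \cite{Shu1,Shu2}, on the line and for radial solutions in the plane. We exclude splitting, and prove convergence up to translations, if $d=3$ and $m\ge3/2$, or if $d=4$ and $m\ge2$ (Theorem~\ref{Thm:Dominated}). This includes quadratic diffusion in the physical space. To our knowledge, no convergence result was available for general solutions in this range when $d\ge3$.

For the classical model in the plane, we refer to \cite{CC}, \cite{CD} and \cite{EM}, and for its counterpart on the line to \cite{CCH17}. The uniqueness of stationary states is studied in \cite{LY}, \cite{CGHMV}, \cite{CCH21} and \cite{DYY}. Combined with compactness, symmetry and uniqueness results identify the limit in the critical case, but they give no rate. Recent local entropy and \L ojasiewicz inequalities, as in \cite{MR} and \cite{CJS}, concern equations with linear diffusion.

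Our emphasis on scalings and second moments is in the spirit of \cite{DT}. These authors improve entropy -- entropy production inequalities by \emph{optimizing over dilations}. The optimization selects a best matching profile through the second moment, and what is gained becomes a remainder term. A single dilation is not enough for~\eqref{KS}, because it sees neither the shape of a solution nor its splitting. Our dilations are local.

\medskip Formally, the argument is the following. Let $\I_0$ be the dissipation of the free energy, $\Theta$ the second moment, and $-\V$ the derivative of the free energy along dilations. The Cauchy-Schwarz inequality gives
\[
\V\le\sqrt{\I_0\,\Theta}\,.
\]
Here $\Theta$ is the cost of a dilation about the origin. Instead, we dilate each chord of each level set about its \emph{best matching center}, the one which minimizes its second moment. This has no effect on the variation of the internal energy, and the change in the attraction has a good sign. After averaging over the directions of the chords, the cost is at most the second moment of the symmetric decreasing rearrangement $u^*$. The gain $\Theta[u]-\Theta[u^*]$ measures the asymmetry of $u$. For radial functions, we next choose a \emph{best matching scale} for each ball. The relative free energy then splits into a shape term and a convex function of this scale.

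Two tools come from earlier work. The motion of chords is that of the continuous Steiner symmetrization of \cite{Brock}. Its effect on attractive energies was discovered by \cite{CHVY}, and related curves are used by \cite{Shu1} to bound the dissipation from below. Our radial identity is a form, with remainder terms, of the convexity argument of \cite{CC} and \cite{CCH21}.

The virial inequalities are proved in Section~\ref{Sec:Virial}. They are applied to the critical free energy in Section~\ref{Sec:Critical} and to functions which are not concentrated in Section~\ref{Sec:Split}. The results on the solutions of~\eqref{KS} are in Section~\ref{Sec:Flow}.

\section{An improved version of the virial inequality}\label{Sec:Virial}

Let $m>1$, $\sigma:=|\mathbb S^{d-1}|$ and $\omega:=\sigma/d$. We say that $u\ge0$ is \emph{admissible} if $u\in\mathrm L^1\cap\mathrm L^\infty(\R^d)$, $|x|^2\,u\in\mathrm L^1(\R^d)$ and $u^{m-1/2}\in\mathrm H^1(\R^d)$. By the P\'olya-Szeg\H o inequality, $u^*$ is then admissible too. We define
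\[
\E[u]:=\int_{\R^d}u\,c_u\,dx\,,\quad\F_0[u]:=\frac1{m-1}\int_{\R^d}u^m\,dx-\frac12\,\E[u]\,,\quad\Theta[u]:=\int_{\R^d}|x|^2\,u\,dx
\]
and, with $q:=\nabla u^m/u-\nabla c_u$ on $\{u>0\}$,
\[
\I_0[u]:=\int_{\R^d}u\,|q|^2\,dx\,,\quad\V[u]:=-\int_{\R^d}u\,x\cdot q\,dx=d\int_{\R^d}u^m\,dx-\frac{d-2}2\,\E[u]\,.
\]
In self-similar variables, the free energy and its dissipation are
\[
\F[u]:=\F_0[u]+\tfrac12\,\Theta[u]\,,\quad\I[u]:=\int_{\R^d}u\,|q+x|^2\,dx=\I_0[u]-2\,\V[u]+\Theta[u]\,.
\]

Let $A_h:=\{u>h\}$, and let $\nu$ be the Lebesgue measure on the subgraph $\{(x,h):0<h<u(x)\}$. Its first marginal is $u\,dx$. Fix $e\in\mathbb S^{d-1}$. On almost every line parallel to $e$, the function $u^{m-1/2}$ is locally absolutely continuous and vanishes at infinity. The intersection of such a line with $A_h$ is a union of disjoint bounded open intervals, the \emph{chords}, and $u=h$ at their endpoints. Let $\gamma_e(x,h)$ be the coordinate along $e$ of the midpoint of the chord of $A_h$ containing $x$. Since $\gamma_e$ is the mean of $x\cdot e$ on this chord, it is an orthogonal projection of $x\cdot e$ in $\mathrm L^2(\nu)$.

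Given a Borel set of heights $S\subset(0,\infty)$ with complement $S^c$, we set
\[
\zeta_e(x,h):=\gamma_e(x,h)\quad\mbox{if}\quad h\in S\,,\qquad\zeta_e(x,h):=x\cdot e\quad\mbox{if}\quad h\in S^c\,.
\]
We write $\langle f\rangle:=\frac d\sigma\int_{\mathbb S^{d-1}}f(e)\,de$, so that $\langle(x\cdot e)\,(y\cdot e)\rangle=x\cdot y$. For $L\ge0$, let $k_L(x):=\frac x{\sigma\,|x|^d}\,\one_{|x|>L}$, and notice that $-\nabla c_u=k_0*u$. We shall use the quantities
\[
J:=\av{\int(x\cdot e-\zeta_e)^2\,d\nu}\,,\quad\A_L:=\av{\int\zeta_e\;e\cdot(k_L*u)\,d\nu}\,,\quad p(h):=\frac m{m-1}\int_{A_h}\big(u^{m-1}-h^{m-1}\big)\,dx\,.
\]

\begin{lem}\label{Lem:Chords}
For any admissible function $u$, any $S$ and any $L\ge0$, we have
\begin{gather}
J\le\frac{d\,(d-2)}2\int_S\E[\one_{A_h}]\,dh\le\Theta[u^*]\,,\label{Cost}\\
\av{\int\zeta_e\;e\cdot q\,d\nu}=\A_0-d\int_{S^c}p(h)\,dh\,,\label{Work}\\
\A_0\ge\A_L\ge0\quad\mbox{and}\quad\A_0\ge\frac{d-2}2\,\E\Big[\int_{S^c}\one_{A_h}\,dh\Big]\,.\label{Sign}
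\end{gather}
\end{lem}
\begin{proof}
On a chord $I$, the integral of $(x\cdot e-\gamma_e)^2$ is $|I|^3/12=\frac14\iint_{I\times I}|s-s'|\,ds\,ds'$. We add the nonnegative contributions of pairs of distinct chords on the same line, and use polar coordinates:
\[
\av{\int_{A_h}(x\cdot e-\gamma_e)^2\,dx}\le\frac14\,\av{\int_{A_h}\int_\R|s|\,\one_{A_h}(x+s\,e)\,ds\,dx}=\frac d{2\,\sigma}\iint_{A_h\times A_h}\frac{dx\,dy}{|x-y|^{d-2}}\,.
\]
The right hand side is $\frac12\,d\,(d-2)\,\E[\one_{A_h}]$. By Riesz's rearrangement inequality, it does not decrease if $A_h$ is replaced by the centered ball of the same volume. For this ball, $\gamma_e=0$ and the above inequality is an equality, so both sides equal its second moment. This proves~\eqref{Cost}.

On a chord, $e\cdot\nabla u^m/u$ is the derivative of $\frac m{m-1}\,(u^{m-1}-h^{m-1})$, which vanishes at both endpoints. Its integral against the constant $\gamma_e$ is zero. Its integral against $x\cdot e$, over all chords of $A_h$, is $-p(h)$. This proves~\eqref{Work}.

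Let $k$ be either $k_L$ or $k_0-k_L$. Since $k$ is odd and $|k|*u$ is bounded, we have
\[
\int\zeta_e\;e\cdot(k*u)\,d\nu=\frac12\iint\big(\zeta_e(x,h)-\zeta_e(x',h')\big)\;e\cdot k(x-x')\,d\nu\,d\nu\,.
\]
We partition the subgraph into \emph{cells}: chords if $h\in S$, single points if $h\in S^c$. Let us average the integrand over a pair of cells. The first factor is a constant $b$. Moreover $e\cdot(x-x')=b+Y$, where $Y$ either vanishes or has an even density $f$ which is nonincreasing on $\R_+$. The transverse variables being fixed, $e\cdot k(x-x')$ is an odd function $\bar k$ of $e\cdot(x-x')$, nonnegative on $\R_+$. Its average is
\[
\bar k(b)\quad\mbox{or}\quad\int_0^\infty\bar k(s)\,\big(f(s-b)-f(s+b)\big)\,ds\,,
\]
and has the sign of $b$. Hence every pair of cells gives a nonnegative contribution, and $\A_0\ge\A_L\ge0$. Keeping only the pairs of points gives the last inequality in~\eqref{Sign}.
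\end{proof}

\begin{prop}\label{Prop:Virial}
For any admissible function $u$ and any $S$, we have
\begin{equation}\label{Virial1}
\V[u]\le\sqrt{J\,\I_0[u]}+d\int_{S^c}p(h)\,dh-\A_0\,.
\end{equation}
Moreover,
\begin{equation}\label{Virial2}
\I[u]\ge\Theta[u]-\Theta[u^*]\,.
\end{equation}
\end{prop}
\begin{proof}
In $\V[u]=-\langle\int(x\cdot e)\,(e\cdot q)\,d\nu\rangle$, write $x\cdot e=(x\cdot e-\zeta_e)+\zeta_e$. Then~\eqref{Virial1} follows from the Cauchy-Schwarz inequality and~\eqref{Work}.

Next take $S=(0,\infty)$ and $B:=\langle\int\gamma_e^2\,d\nu\rangle$. By orthogonality and~\eqref{Cost}, we have $B=\Theta[u]-J\ge\Theta[u]-\Theta[u^*]$. By~\eqref{Work} and~\eqref{Sign},
\[
B\le\A_0+B=\av{\int\gamma_e\;e\cdot(q+x)\,d\nu}\le\sqrt{B\,\I[u]}\,,
\]
so that $B\le\I[u]$.
\end{proof}

With $S=(0,\infty)$, inequality~\eqref{Virial1} gives $\V[u]\le\sqrt{\Theta[u^*]\,\I_0[u]}$, which is invariant under translations. There is equality in~\eqref{Virial2} for the translates of the profile $G$ defined below.

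\section{Stability results for the critical free energy}\label{Sec:Critical}

In this section $m=2-2/d$, so that $\V=(d-2)\,\F_0$. Fix $M\in(0,M_c)$. According to \cite{BCL}, there is a continuous, radial, nonincreasing and compactly supported function $G$ of mass $M$ such that
\begin{equation}\label{Profile}
\frac m{m-1}\,G^{m-1}=\Big(c_G-\frac12\,|x|^2+C\Big)_+
\end{equation}
for some constant $C$. Given $K\ge\|G\|_\infty$, we define $\eta$ and $\kappa$ by
\begin{equation}\label{Constants}
\frac1\eta:=4\,(1+K)+\frac{2\,\omega}M\,(8\,d\,K)^{d/2}\,,\qquad\kappa:=\frac\eta{3\,(1+K)}\,.
\end{equation}
We denote by $W_2$ the quadratic Wasserstein distance between measures of equal mass.

\subsection{A first case: radial functions}

Let $\rho$ be admissible, radial and nonincreasing, with mass $M$ and $\rho\le K$. Let $v:=-\,q\cdot x/|x|$ be its outward velocity, and set
\[
\widetilde\I[\rho]:=\int_{\R^d}\rho\,v_+^2\,dx-2\,\V[\rho]+\Theta[\rho]\le\I[\rho]\,.
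\]
For $\mu\in(0,M)$, let $r(\mu)$ and $y(\mu)$ be the radii of the centered balls which carry the mass $\mu$ for $\rho$ and for $G$, respectively. In this subsection, $\rho$ and $v$ are evaluated at $r(\mu)$, $G$ is evaluated at $y(\mu)$, and integrals in $d\mu$ are over $(0,M)$. The best matching scale $\theta$ and the shape factor $z$ are
\[
\theta:=\Big(\frac yr\Big)^d\,,\qquad z:=\frac\rho{\theta\,G}\,.
\]
Thus $\theta$ is constant and $z\equiv1$ if $\rho$ is a dilation of $G$. The volumes $V:=\omega\,r^d$ and $V_*:=\omega\,y^d$ are convex functions of $\mu$, bounded from below by $\mu/K$. In particular, $\theta$ is bounded. Let
\[
b_1(z):=z^{m-1}-1-(m-1)\Big(1-\frac1z\Big)\,,\quad b_2(z):=\frac{(z-1)\,(z^m-1)}z\,,\quad\varphi(\theta):=\frac{2\,\theta+d-2-d\,\theta^{2/d}}{2\,(d-2)}\,.
\]
The convexity of $s\mapsto s^{1-m}$ and the concavity of $s\mapsto s^{m-1}$ give
\begin{equation}\label{b}
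0\le b_1(z)\le(m-1)\,\frac{(z-1)^2}z\le b_2(z)\,.
\end{equation}
We also have
\begin{equation}\label{phi}
\frac12\,\big(1-\theta^{1/d}\big)^2\le\varphi(\theta)\le\frac{(\theta-1)^2}{2+(d-2)\,\theta}\,.
\end{equation}
For the lower bound, write $\varphi(\lambda^d)=\lambda^2\,\frac{\lambda^{d-2}-1}{d-2}+\frac{1-\lambda^2}2$ and use $\frac{\lambda^{d-2}-1}{d-2}\ge1-\frac1\lambda$. The upper bound is the inequality $\theta^{2/d}\ge d\,\theta/(2+(d-2)\,\theta)$ between geometric and harmonic means.

\begin{lem}\label{Lem:Radial}
With $P:=d\,(\theta\,G)^{m-1}\,b_1(z)\ge0$, we have
\begin{equation}\label{Split}
\F[\rho]-\F[G]=\int\Big(\frac P{d-2}+r^2\,\varphi(\theta)\Big)\,d\mu\ge\frac12\,W_2^2(\rho,G)\,.
\end{equation}
If moreover $\Theta[\rho]\le4\,d\,M\,K^{m-1}$, then
\begin{equation}\label{RadialEEP}
\widetilde\I[\rho]\ge\frac\eta2\,\big(\F[\rho]-\F[G]\big)\,.
\end{equation}
\end{lem}
\begin{proof}
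\emph{Step 1: two identities.} From $dV/d\mu=1/\rho$, $dV_*/d\mu=1/G$ and $V_*=\theta\,V$, we get
\[
V\,\frac{d\theta}{d\mu}=\frac\theta\rho\,(z-1)\,,\qquad V_*\,\frac{d\theta}{d\mu}=\frac\theta G\,\Big(1-\frac1z\Big)\,.
\]
Let $\alpha:=\mu/(\sigma\,y^{d-2})$. By Newton's theorem and~\eqref{Profile},
\[
-\,d\,V_*\,\frac{dG^m}{d\mu}=\alpha+y^2\,,\qquad r\,v=-\,d\,V\,\frac{d\rho^m}{d\mu}-\alpha\,\theta^{m-1}\,.
\]
Let $f$ and $\psi$ be locally Lipschitz on $(0,\infty)$ and bounded on the range of $\theta$. Multiplying the first equation by $f(\theta)$ and integrating by parts, we obtain
\begin{equation}\label{Id1}
\int(\alpha+y^2)\,f(\theta)\,d\mu=d\int G^{m-1}\Big[f(\theta)+\theta\,f'(\theta)\Big(1-\frac1z\Big)\Big]\,d\mu\,.
\end{equation}
Multiplying the second equation by $\psi(\theta)$, we obtain in the same way
\[
\int r\,v\,\psi\,d\mu=d\int\rho^{m-1}\big[\psi+\theta\,\psi'\,(z-1)\big]\,d\mu-\int\alpha\,\theta^{m-1}\,\psi\,d\mu\,.
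\]
We eliminate $\alpha$ using~\eqref{Id1} with $f=\theta^{m-1}\,\psi$. Since $y^2\,\theta^{m-1}=r^2\,\theta$, this gives
\begin{equation}\label{Id2}
\int(v-r)\,r\,\psi\,d\mu=\int\Big[\psi\,P+d\,(\theta\,G)^{m-1}\,\theta\,\psi'\,b_2(z)+r^2\,\psi\,(\theta-1)\Big]\,d\mu\,.
\end{equation}
The boundary terms vanish because $G^m\,V_*$ and $\rho^m\,V\le M\rho^{m-1}$ tend to $0$ at both ends. The integrals are first understood as improper ones. The choice $\psi\equiv1$ shows that the nonnegative function $P$ is integrable, and then all integrals used below converge absolutely.

With $\psi\equiv1$, identity~\eqref{Id2} reads $(d-2)\,\F_0[\rho]=\int(P+r^2\,\theta)\,d\mu$. In particular,
\[
\F[G]=\frac d{2\,(d-2)}\int y^2\,d\mu=\frac d{2\,(d-2)}\int r^2\,\theta^{2/d}\,d\mu>0\,.
\]
The identity in~\eqref{Split} follows. The inequality is a consequence of~\eqref{phi} and $W_2^2(\rho,G)\le\int(r-y)^2\,d\mu$.

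\emph{Step 2: the set $Z:=\{\theta<\eta\}$.} We now assume that $\Theta[\rho]\le4\,d\,M\,K^{m-1}$, and claim that
\begin{equation}\label{Tail}
\int_ZP\,d\mu\le\frac14\int_Zr^2\,d\mu\,.
\end{equation}
Define $r_0$ and $y_0$ by $r_0^2=8\,d\,K^{m-1}$ and $\omega\,y_0^d=M/(2\,K)$, so that $1/\eta=4\,(1+K)+(r_0/y_0)^d$. We have $y_0\le y(M/2)$ and, by Chebyshev's inequality, $y_0\le r(M/2)\le r_0$. If $\mu\le M/2$, then $V/\mu\le2\,\omega\,r_0^d/M$ by convexity, and so $\theta\ge(y_0/r_0)^d>\eta$. Hence on $Z$ we have $\mu>M/2$ and
\[
y_0^2\le y^2\le\eta^{2/d}\,r^2\,,\qquad\rho\le\frac\mu V=\frac{\theta\,\mu}{V_*}\le K\,\eta\,,\qquad\alpha\le\frac Kd\,y^2\,.
\]
With $f=(\eta^{m-1}-\theta^{m-1})_+$, the right hand side of~\eqref{Id1} equals $\int_Z\big[d\,(\eta\,G)^{m-1}-d\,\rho^{m-1}+P\big]\,d\mu$. Therefore
\[
\int_ZP\,d\mu\le\int_Z\big[d\,\rho^{m-1}+\eta^{m-1}\,(\alpha+y^2)\big]\,d\mu\le\eta\,\Big(\frac{r_0^2}{8\,y_0^2}+1+\frac Kd\Big)\int_Zr^2\,d\mu\,,
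\]
and~\eqref{Tail} follows from the value of $\eta$.

\emph{Step 3: a truncated dilation.} Let $\Gamma:=1/\eta-1\ge3$ and $\psi(\theta):=\max\{1-1/\theta,-\Gamma\}$. Let $Q$ be the common value of the two sides of~\eqref{Id2}. Outside $Z$, by~\eqref{b},
\[
\psi\,b_1+\theta\,\psi'\,b_2=b_1+\frac{b_2-b_1}\theta\ge b_1\,.
\]
On $Z$, we have $\psi=-\Gamma$ and $\theta\le1/4$. Using~\eqref{Tail}, we find
\[
Q\ge\int_{Z^c}\Big(P+r^2\,\frac{(\theta-1)^2}\theta\Big)\,d\mu+\frac\Gamma2\int_Zr^2\,d\mu\,.
\]
Together with~\eqref{phi}, \eqref{Split} and~\eqref{Tail}, this shows that
\[
\F[\rho]-\F[G]\le Q\qquad\mbox{and}\qquad\int r^2\,\psi^2\,d\mu\le\frac2\eta\,Q\,.
\]
If $X\ge-\,r$, then $v_+^2\ge2\,v\,(r+X)-(r+X)^2$, that is, $v_+^2-2\,r\,v+r^2\ge2\,(v-r)\,X-X^2$. We integrate this inequality with $X=\frac\eta2\,r\,\psi$ and obtain $\widetilde\I[\rho]\ge\eta\,Q-\frac\eta2\,Q$. This proves~\eqref{RadialEEP}.
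\end{proof}

\subsection{A second case: functions without symmetry}

The reason for using $\widetilde\I$ is that the outward part of the dissipation behaves well under rearrangement.

\begin{lem}\label{Lem:Rearr}
Let $\rho\le K$ be admissible, and let $v$ be the outward velocity of $\rho^*$. Then
\[
\I_0[\rho]\ge\int_{\R^d}\rho^*\,v_+^2\,dx\qquad\mbox{and}\qquad0\le\E[\rho^*]-\E[\rho]\le\frac Kd\,\big(\Theta[\rho]-\Theta[\rho^*]\big)\,.
\]
\end{lem}
\begin{proof}
Let $\lambda:\R_+\to[0,1]$ be a Borel function, and define
\[
\Psi(h):=m\int_0^h\sqrt{2\,\lambda(s)-\lambda(s)^2}\;s^{m-3/2}\,ds\,,\qquad\Lambda(h):=m\int_0^h\lambda(s)\,s^{m-1}\,ds\,.
\]
Expanding $\rho\,|q-\lambda(\rho)\,\nabla\rho^m/\rho|^2\ge0$ and using $-\Delta c_\rho=\rho$, we get
\[
\I_0[\rho]\ge\int_{\R^d}\Big(2\,\lambda(\rho)\,\nabla\rho^m\cdot q-\lambda(\rho)^2\,\frac{|\nabla\rho^m|^2}\rho\Big)\,dx=\int_{\R^d}|\nabla\Psi(\rho)|^2\,dx-2\int_{\R^d}\rho\,\Lambda(\rho)\,dx\,.
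\]
Since $\Psi$ is nondecreasing, the P\'olya-Szeg\H o inequality shows that the right hand side does not increase if $\rho$ is replaced by $\rho^*$. For $\rho^*$, it equals
\[
\int_{\R^d}\Big(2\,\lambda(\rho^*)\,w\,v-\lambda(\rho^*)^2\,\frac{w^2}{\rho^*}\Big)\,dx\,,\qquad w:=|\nabla(\rho^*)^m|\,.
\]
We have $\rho^*\,v=w-\rho^*\,|\nabla c_{\rho^*}|\le w$. Where $w>0$, the radius is determined by the value of $\rho^*$, so we can choose $\lambda$ such that $\lambda(\rho^*)=\rho^*\,v_+/w$ there. Where $w=0$, we have $v_+=0$. With this choice the integrand is $\rho^*\,v_+^2$, which proves the first inequality.

The bound $\E[\rho]\le\E[\rho^*]$ is Riesz's inequality. By convexity, $\E[\rho^*]-\E[\rho]\le2\int c_{\rho^*}\,(\rho^*-\rho)\,dx$. Since $|\nabla c_{\rho^*}|\le K\,|x|/d$, the radial function $c_{\rho^*}+\frac K{2\,d}\,|x|^2$ is nondecreasing. Its integral against $\rho-\rho^*$ is therefore nonnegative, which gives the last inequality.
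\end{proof}

\begin{thm}\label{Thm:EEP}
Let $d\ge3$, $m=2-2/d$, $M<M_c$ and $K\ge\|G\|_\infty$, and let $\kappa$ be given by~\eqref{Constants}. Any admissible function $\rho\le K$ of mass $M$ satisfies
\begin{equation}\label{EEP}
\I[\rho]\ge\kappa\,\big(\F[\rho]-\F[G]\big)\,.
\end{equation}
Moreover,
\begin{equation}\label{Dist}
W_2^2(\rho,G)\le4\,\big(\F[\rho]-\F[G]\big)\,,\qquad\|\rho-G\|_2^2\le\frac2m\,K^{2-m}\,(1+2\,K)\,\big(\F[\rho]-\F[G]\big)\,.
\end{equation}
\end{thm}
\begin{proof}
Assume first that $\Theta[\rho]>4\,d\,M\,K^{m-1}$. Then $\V[\rho]\le d\,M\,K^{m-1}\le\Theta[\rho]/4$, so that $\I[\rho]\ge\Theta[\rho]/2$ and $\F[\rho]\le3\,\Theta[\rho]/4$. Since $\F[G]>0$ and $\kappa\le2/3$, inequality~\eqref{EEP} holds.

Otherwise, \eqref{RadialEEP} applies to $\rho^*$. Let $D:=\Theta[\rho]-\Theta[\rho^*]$ and $\delta:=\E[\rho^*]-\E[\rho]$. By Lemma~\ref{Lem:Rearr},
\[
\I[\rho]\ge\widetilde\I[\rho^*]+D-(d-2)\,\delta\ge\widetilde\I[\rho^*]-K\,D\,.
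\]
By~\eqref{Virial2} we have $D\le\I[\rho]$, and hence $\widetilde\I[\rho^*]\le(1+K)\,\I[\rho]$. Inequality~\eqref{EEP} follows from
\[
\F[\rho]-\F[G]=\F[\rho^*]-\F[G]+\frac{D+\delta}2\le\Big(\frac2\eta+\frac12\Big)\,(1+K)\,\I[\rho]\,.
\]

Let us prove~\eqref{Dist}, with the same notation and no restriction on $\Theta[\rho]$. Let $B$ be the centered ball with the volume of $\{\rho>h\}$, $R$ its radius, and $T$ the Brenier map from $B$ to $\{\rho>h\}$. Since $\det\nabla T=1$, we have $\nabla\cdot T\ge d$ in the sense of distributions. Testing with $(R^2-|x|^2)/2$ gives $\int_Bx\cdot(T-x)\,dx\ge0$, that is,
\[
\int_B|T-x|^2\,dx\le\int_B\big(|T|^2-|x|^2\big)\,dx\,.
\]
An integration in $h$ yields $W_2^2(\rho,\rho^*)\le D\le2\,(\F[\rho]-\F[\rho^*])$. The first inequality in~\eqref{Dist} follows from~\eqref{Split} and the triangle inequality.

Next, by~\eqref{Profile}, the function $\xi:=\frac m{m-1}\,G^{m-1}-c_G+\frac12\,|x|^2$ is minimal on the support of $G$. Expanding $\F$ around $G$ and using $m<2$, we get
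\[
\F[\rho]-\F[G]\ge\frac m2\,K^{m-2}\,\|\rho-G\|_2^2+\int_{\R^d}\xi\,(\rho-G)\,dx-\frac12\,\E[\rho-G]\,,
\]
where the integral is nonnegative. We conclude with the inequality $\E[\rho-G]\le K\,W_2^2(\rho,G)$ of \cite{Loeper}, which holds for any two densities of equal mass bounded by $K$.
\end{proof}

\section{A bound on the virial in the diffusion dominated range}\label{Sec:Split}

Let $a:=\min\{m-1,1\}$. We assume in this section that $a\ge(d-2)/2$, which means
\begin{equation}\label{Range}
d=3\ \mbox{ and }\ m\ge\tfrac32\,,\qquad\mbox{or}\qquad d=4\ \mbox{ and }\ m\ge2\,.
\end{equation}
The spreading of $u$ is measured by $\pi_u(L):=\iint_{|x-y|>L}u(x)\,u(y)\,dx\,dy$. The next result states that for a function which is not concentrated, the virial is bounded by the dissipation itself rather than by its square root.

\begin{prop}\label{Prop:Split}
Assume~\eqref{Range} and let $M$, $K$, $\varepsilon>0$. There are constants $L_0$ and $C$ such that any admissible function $u\le K$ of mass $M$ with $\pi_u(L_0)\ge\varepsilon$ satisfies
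\[
\V[u]\le C\,\I_0[u]\,\big(2+\Theta[u]\big)\,\log\big(2+\Theta[u]\big)\,.
\]
\end{prop}
\begin{proof}
The constants $c$, $C$ and $C_1$ depend only on $d$, $m$, $M$, $K$ and $\varepsilon$, and $L_0$ is taken large in terms of the same parameters.

\emph{Step 1: choice of a length.} Fix $\beta\in(d-2,a\,d)$ and let
\[
g(L):=\frac1{2\,\sigma}\iint_{|x-y|>L}\frac{u(x)\,u(y)}{|x-y|^{d-2}}\,dx\,dy\,,\qquad L_j:=2^j\,L_0\,.
\]
If $g(L_j)<L_j^{-\beta}$, then $\pi_u(L_j)-\pi_u(L_{j+1})\le C\,L_j^{d-2-\beta}$. For large $L_0$, the sum of these bounds over all $j\ge0$ is less than $\varepsilon/2$. Hence there is a first $L=L_j$ such that $g(L)\ge L^{-\beta}$, and it satisfies $\pi_u(L)\ge\varepsilon/2$. By Chebyshev's inequality, $\pi_u(\ell)\le\varepsilon/4$ if $\ell^2=8\,M\,\Theta[u]/\varepsilon$. Writing $g:=g(L)$, we therefore have
\begin{equation}\label{g}
g\ge L^{-\beta}\,,\qquad g\ge c\,\Theta[u]^{-(d-2)/2}\,,\qquad g\le\tfrac12\,,
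\end{equation}
the last inequality because $L_0$ is large.

\emph{Step 2: choice of the heights.} For $k\ge0$, let $h_k:=2^{-k}K$ and $H_k:=(h_{k+1},h_k]$, and set
\[
e_k:=\E\big[\one_{\{u>h_k\}}\big]\,,\qquad p_k:=\frac m{m-1}\int_{\{u>h_k\}}u^{m-1}\,dx\le C\,h_k^{a-1}\,.
\]
For $h\in H_k$, we have $p(h)\le p_{k+1}$ and $\{u>h_k\}\subset A_h\subset\{u>h_{k+1}\}$. We call an index $k\ge1$ \emph{heavy} if $h_{k+1}\,e_k\ge12\,d\,p_{k+1}$. Given $N\ge1$, let $S$ be the union of the intervals $H_k$ with $k<N$ such that neither $k$ nor $k+1$ is heavy.

If $k$ is heavy, then
\[
d\int_{H_{k-1}\cup H_k}p(h)\,dh\le3\,d\,h_{k+1}\,p_{k+1}\le\tfrac14\,h_{k+1}^2\,e_k\,.
\]
By~\eqref{Sign}, we also have $\A_0\ge\frac12\sum_{k\ \mathrm{heavy}}h_{k+1}^2\,e_k$. It follows that
\begin{equation}\label{Pressure}
d\int_{S^c}p(h)\,dh\le\tfrac12\,\A_0+d\sum_{k\ge N}h_{k+1}\,p_{k+1}\le\tfrac12\,\A_0+C_1\,h_N^a\,.
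\end{equation}
If $H_k\subset S$, then $k+1$ is not heavy, and so $h_{k+1}\,e_{k+1}\le24\,d\,p_{k+2}$. By~\eqref{Cost}, we get $J\le C\,N\,h_N^{a-1}$. We take for $N$ the smallest positive integer such that $C_1\,h_N^a\le g/8$. Then $h_N^a\ge c\,g$ and $N\le C\log(1/g)$, so that
\begin{equation}\label{J}
J/g\le C\,g^{-1/a}\,\log(1/g)\,.
\end{equation}

\emph{Step 3: conclusion.} We have $\int u\,x\cdot(k_L*u)\,dx=g$ and
\[
\int_{\R^d}u\,|k_L*u|^2\,dx\le M\iint|k_L(x-y)|^2\,u(x)\,u(y)\,dx\,dy\le\frac{2\,M\,g}{\sigma\,L^d}\,.
\]
By~\eqref{Sign} and the Cauchy-Schwarz inequality,
\[
\A_0\ge\A_L\ge g-\Big(\frac{2\,M\,J\,g}{\sigma\,L^d}\Big)^{1/2}\,.
\]
By~\eqref{g} and~\eqref{J}, we have $J/(g\,L^d)\le C\,L^{\beta/a-d}\,\log L$, which is small if $L_0$ is large. Hence $\A_0\ge g/2$. Inequalities~\eqref{Virial1} and~\eqref{Pressure} now give
\[
\V[u]\le\sqrt{J\,\I_0[u]}-\frac g8\le\frac{2\,J}g\,\I_0[u]\,.
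\]
The result follows from~\eqref{J}, the second bound in~\eqref{g} and $(d-2)/(2\,a)\le1$.
\end{proof}

\section{Some consequences for the Keller-Segel equation}\label{Sec:Flow}

Let $u_0\in\mathrm L^1\cap\mathrm L^\infty(\R^d)$ be nonnegative, with mass $M>0$ and finite second moment. Assume either that $m>2-2/d$, or that $m=2-2/d$ and $M<M_c$. We use the following results of \cite{Sug}, \cite{BCL} and \cite{BRB}. Equation~\eqref{KS} has a unique global weak solution $u\in C([0,\infty);\mathrm L^1(\R^d))$ with initial datum $u_0$. It has mass $M$, it is bounded uniformly in time, and it satisfies
\begin{equation}\label{Flow}
\frac d{dt}\,\Theta[u]=2\,\V[u]\,,\qquad\frac d{dt}\,\F_0[u]\le-\,\I_0[u]
\end{equation}
in the sense of distributions. In particular, $u(t,\cdot)$ is admissible for almost every $t>0$.

\subsection{Critical case: convergence to the self-similar solution}

Let $m=2-2/d$ and $R(t):=(t\,d)^{1/d}$. The self-similar solution of mass $M$ is
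\[
U(t,x):=R(t)^{-d}\,G\big(x/R(t)\big)\,.
\]
We define $\rho$ by $u(t,x)=R(t)^{-d}\,\rho(\tau,x/R(t))$, with $\tau=\log R(t)$.

\begin{thm}\label{Thm:Critical}
Let $d\ge3$, $m=2-2/d$ and $M<M_c$. Let $\kappa=\kappa(d,M)$ be given by~\eqref{Constants} with $K=\|G\|_\infty$. For any initial datum as above and any $\tau\ge0$,
\[
\F[\rho(\tau)]-\F[G]\le\big(\F[\rho(0)]-\F[G]\big)\,e^{-\kappa\,\tau}\,.
\]
As a consequence, there is a constant $C$ such that, for any $t\ge1/d$,
\[
\|u(t)-U(t)\|_1+R(t)^{-1}\,W_2\big(u(t),U(t)\big)\le C\,t^{-\frac\kappa{2\,d}}\,.
\]
\end{thm}
\begin{proof}
Write $f\prec g$ if $\int_{B_r}f^*\,dx\le\int_{B_r}g^*\,dx$ for all centered balls $B_r$. The comparison theorems of \cite{KY} state that if $\bar u$ is a bounded, radial, nonincreasing solution of~\eqref{KS} and $u_0\prec\bar u(0)$, then $u(t)\prec\bar u(t)$ for all $t>0$; see also \cite{Yao}.

Let $B$ be the support of $U(t_0)$. Since $U(t_0)$ is nonincreasing, its mass in $B_r$ is at least $M\min\{1,|B_r|/|B|\}$. Hence $u_0\prec U(t_0)$ if $t_0>0$ is so small that $|B|\,\|u_0\|_\infty\le M$. It follows that $\|u(t)\|_\infty\le\|U(t+t_0)\|_\infty\le\|U(t)\|_\infty$, that is, $\rho\le\|G\|_\infty$.

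By scaling, $\F_0[\rho]=R^{d-2}\,\F_0[u]$, $\I_0[\rho]=R^{2d-2}\,\I_0[u]$ and $\Theta[\rho]=R^{-2}\,\Theta[u]$. Since $d\tau/dt=R^{-d}$, we deduce from~\eqref{Flow} and~\eqref{EEP} that
\[
\frac d{d\tau}\,\F[\rho]\le-\,\I_0[\rho]+2\,\V[\rho]-\Theta[\rho]=-\,\I[\rho]\le-\,\kappa\,\big(\F[\rho]-\F[G]\big)\,.
\]
As $\F[\rho(\tau)]$ is continuous in $\tau$, the first estimate follows. The second one is a consequence of~\eqref{Dist} and
\[
\|\rho-G\|_1=2\int_{\R^d}(G-\rho)_+\,dx\le2\,|\mathrm{supp}\,G|^{1/2}\,\|\rho-G\|_2\,.
\]
It holds first for almost every $t$, and then for every $t$ by lower semicontinuity.
\end{proof}

\subsection{Diffusion dominated case: convergence to the stationary state}

Let $m>2-2/d$, and let $f(M)$ be the infimum of $\F_0$ among nonnegative functions of mass $M$. By scaling, $f(M)=f(1)\,M^\ell$ with $f(1)<0$ and $\ell>1$. We need two known facts.
\begin{itemize}
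\item[(i)] The infimum is attained, and any minimizing sequence is relatively compact in $\mathrm L^1(\R^d)$ up to translations. This is the concentration-compactness theorem of \cite{Lions}, which applies because $f$ is strictly subadditive.
\item[(ii)] Up to translations, there is exactly one nonnegative $w\in\mathrm L^1\cap\mathrm L^\infty(\R^d)$ of mass $M$ such that $w^m\in\mathrm H^1_{\rm loc}(\R^d)$ and $\nabla w^m=w\,\nabla c_w$. It is the unique minimizer, which we denote by $U_M$. See \cite{CHVY} for the symmetry, and \cite{LY} and \cite{KY} for the uniqueness among radial functions.
\end{itemize}

\begin{thm}\label{Thm:Dominated}
Assume that $d=3$ and $m\ge3/2$, or that $d=4$ and $m\ge2$. For any initial datum as above, $\F_0[u(t)]$ converges to $f(M)$ as $t\to\infty$, and
\[
\lim_{t\to\infty}\ \inf_{x_0\in\R^d}\|u(t)-U_M(\cdot-x_0)\|_p=0\quad\forall\,p\in[1,\infty)\,.
\]
\end{thm}
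\begin{proof}
Let $K:=\sup_{t\ge0}\|u(t)\|_\infty$ and fix a small $\varepsilon>0$. Since $\F_0\ge f(M)$, we know from~\eqref{Flow} that $\I_0[u(t)]$ is integrable on $(0,\infty)$.

We claim that $\liminf_{t\to\infty}\pi_{u(t)}(L)\le\varepsilon$ for some $L$. If not, Proposition~\ref{Prop:Split} applies at almost all large times, and~\eqref{Flow} gives
\[
\frac d{dt}\,\log\log\big(2+\Theta[u]\big)\le2\,C\,\I_0[u]\,.
\]
Then $\Theta[u(t)]$ is bounded. Since $\pi_u(L)\le2\,M\,\Theta[u]/L^2$, this is a contradiction for large $L$.

Hence there are times $t_n\to\infty$ and points $x_n$ such that the mass of $u(t_n)$ outside the ball $B(x_n,L)$ is at most $2\,\varepsilon/M$. The continuity equation gives
\[
W_2^2\big(u(t_n),u(t)\big)\le\int_{t_n}^{t_n+1}\I_0[u(s)]\,ds\quad\forall\,t\in[t_n,t_n+1]\,,
\]
and the right hand side tends to $0$. After shifting $t_n$ by at most $1$, we may therefore assume that $u_n:=u(t_n,x_n+\cdot)$ satisfies
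\[
\I_0[u_n]\to0\qquad\mbox{and}\qquad\int_{|x|>L+1}u_n\,dx\le\frac{3\,\varepsilon}M\,.
\]

The sequence $u_n^m$ is bounded in $\mathrm H^1(\R^d)$. Along a subsequence, $u_n$ converges almost everywhere to a function $w\le K$ of mass $M'\in[M-3\,\varepsilon/M,M]$. Moreover, $\nabla c_{u_n}$ is bounded and converges pointwise to $\nabla c_w$. Since $\|\nabla u_n^m-u_n\,\nabla c_{u_n}\|_1^2\le M\,\I_0[u_n]$, we obtain $\nabla w^m=w\,\nabla c_w$. By~(ii), $\F_0[w]=f(M')$. We use dominated convergence for $u_n^m$ on $\{|x|\le L+1\}$, and Fatou's lemma for $\E$, to get
\[
\lim_{t\to\infty}\F_0[u(t)]=\lim_{n\to\infty}\F_0[u_n]\le f(M')+\frac{K^{m-1}}{m-1}\,\frac{3\,\varepsilon}M\,.
\]
Letting $\varepsilon\to0$, we find that $\F_0[u(t)]\to f(M)$. The case $p=1$ follows from~(i) and~(ii), and the other cases from the bound $u\le K$.
\end{proof}

\medskip We close with the limits of these results. Theorem~\ref{Thm:Critical} covers all dimensions $d\ge3$ and all subcritical masses, but we do not claim that its exponent is optimal. Translates of $G$ show that the constant in~\eqref{EEP} cannot exceed $2$, and ours is much smaller. Theorem~\ref{Thm:Dominated} gives neither a rate nor the convergence of the center. It leaves open the other exponents $m>2-2/d$, in particular $4/3<m<3/2$ in dimension three, and all dimensions $d\ge5$. In those cases, the proof of Proposition~\ref{Prop:Split} produces a power of the second moment larger than one, and the integrability of the dissipation no longer bounds $\Theta$.

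\end{document}
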